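# A short proof of the structure theorem for quantum Markov semigroups with atomic decoherence-free subalgebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deschamps, Fagnola, Sasso and Umanità proved that a uniformly continuous quantum Markov semigroup with atomic decoherence-free subalgebra has a generator in block form, and factorises into commuting decoherence-free and decoherence-affected semigroups. We give a one-page proof of the full theorem from the definitions. A single matrix-unit identity, applied to the noise operators and to the Hamiltonian, produces the decomposition on all blocks at once, with explicit formulas and norm bounds.

## 1. The theorem

Let $\mathsf h$ be a complex separable Hilbert space. A *uniformly continuous quantum Markov semigroup* (QMS) is a semigroup $\mathcal T_t=e^{t\mathcal L}$, $t\ge0$, of normal unital completely positive maps on $\mathcal B(\mathsf h)$, with $\mathcal L$ bounded. A *GKSL representation* of $\mathcal L$ is an expression

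$$
\mathcal L(x)=\mathrm i[H,x]-\frac12\sum_{\ell\ge1}\bigl(L_\ell^*L_\ell x-2L_\ell^*xL_\ell+xL_\ell^*L_\ell\bigr),\tag{1}
$$

where the Hamiltonian $H=H^*$ and the noise operators $L_\ell$ are bounded, and $\sum_\ell L_\ell^*L_\ell$ converges strongly. The *decoherence-free subalgebra* $\mathcal N(\mathcal T)$ is the set of $x\in\mathcal B(\mathsf h)$ such that

$$
\mathcal T_t(x^*x)=\mathcal T_t(x)^*\mathcal T_t(x),\qquad 
\mathcal T_t(xx^*)=\mathcal T_t(x)\mathcal T_t(x)^*\qquad(t\ge0).\tag{2}
$$

The main theorem of [1] assumes that $\mathcal N:=\mathcal N(\mathcal T)$ is an atomic von Neumann algebra, and its statement fixes a unitary identification under which

$$
\mathsf h=\bigoplus_{j\in J}\mathsf k_j\otimes\mathsf m_j,\qquad
\mathcal N=\bigoplus_{j\in J}\mathcal B(\mathsf k_j)\otimes 1_{\mathsf m_j}.\tag{3}
$$

We make the same assumption and suppress the unitary from the notation. The set $J$ may be infinite, and the nonzero spaces $\mathsf k_j,\mathsf m_j$ may be infinite-dimensional. No invariant state is assumed.

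**Theorem** ([1, Theorem 12]; Theorem 3.2 in the journal version). *Assume (3), and let (1) be any GKSL representation of $\mathcal L$.*

**(a)** *There are $K_j\in\mathcal B(\mathsf k_j)$ and $M^{(j)}_\ell\in\mathcal B(\mathsf m_j)$, $\ell\ge0$, with $K_j$ and $M_0^{(j)}$ self-adjoint and $\sum_{\ell\ge1}M_\ell^{(j)*}M_\ell^{(j)}$ strongly convergent, such that*

$$
L_\ell=\bigoplus_j 1\otimes M_\ell^{(j)}\quad(\ell\ge1),\qquad
H=\bigoplus_j\bigl(K_j\otimes1+1\otimes M_0^{(j)}\bigr).
$$

**(b)** *Put $K=\bigoplus_jK_j\otimes1$ and $M_0=\bigoplus_j1\otimes M_0^{(j)}$. Let $\mathcal L^{\rm df}=\mathrm i[K,\cdot\,]$, and let $\mathcal L^{\rm da}$ be given by (1) with $M_0$ in place of $H$. These two maps commute and generate commuting QMSs $\mathcal T^{\rm df}$ and $\mathcal T^{\rm da}$, with*

$$
\mathcal T_t=\mathcal T_t^{\rm df}\circ\mathcal T_t^{\rm da}=\mathcal T_t^{\rm da}\circ\mathcal T_t^{\rm df}.
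$$

*If $\mathcal L^{\mathsf m_j}$ is the GKSL generator on $\mathcal B(\mathsf m_j)$ with Hamiltonian $M_0^{(j)}$ and noise operators $(M_\ell^{(j)})_{\ell\ge1}$, then for every bounded operator $\bigoplus_ja_j\otimes y_j$,*

$$
\mathcal L^{\rm da}\Bigl(\bigoplus_ja_j\otimes y_j\Bigr)=\bigoplus_ja_j\otimes\mathcal L^{\mathsf m_j}(y_j).\tag{4}
$$

**(c)** *We have $\mathcal T_t^{\rm df}(x)=e^{\mathrm itK}xe^{-\mathrm itK}$ for all $x\in\mathcal B(\mathsf h)$. Moreover $\mathcal N(\mathcal T^{\rm df})=\mathcal B(\mathsf h)$ and $\mathcal N(\mathcal T^{\rm da})=\mathcal N(\mathcal T)$.*

## 2. Earlier proofs, and what is new

**The original proof.** In the arXiv numbering, the proof in [1] has five stages.

1. On $\mathcal N$, the map $\mathcal T_t$ is conjugation by $e^{\mathrm itH}$ (Propositions 1 and 2).
2. The algebra $\mathcal N$ is the commutant of the iterated commutators of $H$ with the $L_\ell$ and $L_\ell^*$. This takes two inductions (Proposition 3).
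3. By a continuity argument, the minimal central projections of $\mathcal N$ are fixed. They therefore commute with $H$ (Propositions 5 and 6, Lemma 7).
4. When $\mathcal N$ is a factor, its automorphism group is implemented by a one-parameter unitary group on $\mathsf k$. One then factorises $e^{\mathrm itH}$ and passes to generators (Theorem 11).
5. The semigroup is restricted to each block, the decoherence-free algebras of the restrictions are identified, and the blocks are reassembled. Stage 2 then identifies $\mathcal N(\mathcal T^{\rm da})$.

**Later work.** Fagnola, Sasso and Umanità [2] quote the theorem from [1]. So do Sasso and Umanità [3], who also give a direct-integral decomposition in the non-atomic case.

Hasenöhrl and Caro [4, §4.2] recover the form of the generator from a more general normal form for generators with an invariant atomic algebra. That normal form rests on Haar averages over an increasing sequence of finite-dimensional subalgebras, ultraweak compactness, and a classification of completely positive maps between atomic algebras.

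One could also split $H$ by quoting the theorem that derivations of von Neumann algebras are inner [5, 6]. This moves the main step into the citation.

**What is new.** The contribution is the proof. Identity (6) below gives both decompositions in (a), for all blocks simultaneously, and replaces stages 3 and 4 and the reduction in stage 5. Stage 2 becomes unnecessary because composing with an automorphism does not change the equations (2). Of stage 1 we keep only two short computations.

The proof needs no theorem on automorphisms, derivations, commutants or dilations, and no Haar measure or compactness argument. It also identifies the operators. For arbitrary unit vectors $f_j\in\mathsf k_j$, one can take $M_0^{(j)}$ and $M_\ell^{(j)}$ to be the compressions of $H$ and $L_\ell$ to $f_j\otimes\mathsf m_j$. Then $\|M_0\|\le\|H\|$ and $\|K\|\le2\|H\|$.

**Credit for the ingredients.** The computations in Step 1 are standard. They appear in [1, Propositions 1 and 2] and go back to Lindblad [7] and Evans [8]. Identity (6) is an infinite version of the classical formula that implements a derivation of a matrix algebra through matrix units, the separability argument of Hochschild's theory [9]. It does the job that averaging does in [4]. All of these ingredients are proved below.

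## 3. Proof of the theorem

By (3), $\mathcal N$ is a strongly closed $*$-algebra.

### Step 1. If $x\in\mathcal N$, then $[L_\ell,x]=[L_\ell^*,x]=0$ and $[H,x]\in\mathcal N$.

Put $y=\mathcal T_t(x)$. By (2), for all $s\ge0$,

$$
\mathcal T_s(y^*y)=\mathcal T_{s+t}(x^*x)=\mathcal T_s(y)^*\mathcal T_s(y),
$$

and likewise for $yy^*$. So $\mathcal T_t(x)\in\mathcal N$, and differentiating at $t=0$ gives $\mathcal L(x)\in\mathcal N$.

Next, differentiate (2) at $t=0$ and insert (1):

$$
\begin{aligned}
0&=\mathcal L(x^*x)-\mathcal L(x)^*x-x^*\mathcal L(x)\\
&=\sum_\ell\bigl(L_\ell^*x^*xL_\ell-L_\ell^*x^*L_\ell x-x^*L_\ell^*xL_\ell+x^*L_\ell^*L_\ell x\bigr)
=\sum_\ell[L_\ell,x]^*[L_\ell,x].
\end{aligned}
$$

Hence $[L_\ell,x]=0$ for every $\ell$. Applying this to $x^*$ and taking adjoints gives $[L_\ell^*,x]=0$. The sum in (1) therefore vanishes, and $\mathrm i[H,x]=\mathcal L(x)\in\mathcal N$.

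### Step 2. Proof of (a).

For each $j$, choose a unit vector $f_j\in\mathsf k_j$ and an orthonormal basis $(e_{jn})_n$ of $\mathsf k_j$. Let $W_j:\mathsf m_j\to\mathsf h$ be the isometry $\eta\mapsto f_j\otimes\eta$. Extending operators on one block by zero, put

$$
v_{jn}=|e_{jn}\rangle\langle f_j|\otimes1_{\mathsf m_j}\in\mathcal N .
$$

Thus $v_{jn}\zeta=e_{jn}\otimes W_j^*\zeta$ for $\zeta\in\mathsf h$. It follows that $v_{jn}\,y\,v_{jn}^*=|e_{jn}\rangle\langle e_{jn}|\otimes W_j^*yW_j$ for every $y\in\mathcal B(\mathsf h)$. These operators act on mutually orthogonal subspaces and have norm at most $\|y\|$, so their sum converges strongly:

$$
\Phi(y):=\sum_{j,n}v_{jn}\,y\,v_{jn}^*=\bigoplus_j1_{\mathsf k_j}\otimes W_j^*yW_j .\tag{5}
$$

In particular $\sum_{j,n}v_{jn}v_{jn}^*=1$. Therefore

$$
\boxed{\;y-\Phi(y)=\sum_{j,n}\,[y,v_{jn}]\,v_{jn}^*\;}\tag{6}
$$

*Take $y=L_\ell$.* By Step 1, every term on the right of (6) is zero. So $L_\ell=\Phi(L_\ell)$ has the required form, with $M_\ell^{(j)}=W_j^*L_\ell W_j$. The series

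$$
\sum_{\ell\ge1} M_\ell^{(j)*}M_\ell^{(j)}=\sum_{\ell\ge1} W_j^*L_\ell^*L_\ell W_j
$$

converges strongly because $\sum_\ell L_\ell^*L_\ell$ does.

*Take $y=H$.* By Step 1, every term on the right of (6) lies in $\mathcal N$. So the bounded self-adjoint operator $K:=H-\Phi(H)$ lies in $\mathcal N$. By (3), $K=\bigoplus_jK_j\otimes1$ with each $K_j$ self-adjoint. By (5), $M_0:=\Phi(H)$ has the required form, with $M_0^{(j)}=W_j^*HW_j$ self-adjoint.

This proves (a), with $\|M_0\|\le\|H\|$ and $\|K\|\le2\|H\|$.

### Step 3. Proof of (b) and (c).

Since $H=K+M_0$, we have $\mathcal L=\mathcal L^{\rm df}+\mathcal L^{\rm da}$, and both summands are bounded. Substituting the block forms of $M_0$ and $L_\ell$ into $\mathcal L^{\rm da}$ gives (4).

By the same block forms, $K$ commutes with $M_0$, $L_\ell$ and $L_\ell^*$. Hence, for every $x\in\mathcal B(\mathsf h)$,

$$
\mathcal L^{\rm da}(Kx)=K\mathcal L^{\rm da}(x),\qquad \mathcal L^{\rm da}(xK)=\mathcal L^{\rm da}(x)K .
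$$

So $\mathcal L^{\rm df}$ and $\mathcal L^{\rm da}$ commute. Their exponentials then commute too, and $\mathcal T_t=\mathcal T^{\rm df}_t\circ\mathcal T^{\rm da}_t$. The group $x\mapsto e^{\mathrm itK}xe^{-\mathrm itK}$ has generator $\mathrm i[K,\cdot\,]$, so

$$
\mathcal T_t^{\rm df}(x)=e^{\mathrm itK}xe^{-\mathrm itK},\qquad
\mathcal T_t^{\rm da}(x)=e^{-\mathrm itK}\,\mathcal T_t(x)\,e^{\mathrm itK}.
$$

These formulas show that both semigroups consist of normal unital completely positive maps, so both are QMSs.

Finally, conjugation by a unitary is a $*$-automorphism. Hence every $x$ satisfies (2) for $\mathcal T^{\rm df}$, and $x$ satisfies (2) for $\mathcal T^{\rm da}$ if and only if it does so for $\mathcal T$. This proves (b) and (c). ∎

## 4. Complements

Nothing from here on is used in the proof above.

**The factor theorem becomes a corollary.** Put $\mathcal T_t^{\mathsf m_j}=e^{t\mathcal L^{\mathsf m_j}}$. Exponentiating (4) and using (b) and (c) gives

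$$
\mathcal T_t(a\otimes y)=e^{\mathrm itK_j}ae^{-\mathrm itK_j}\otimes\mathcal T_t^{\mathsf m_j}(y)
\qquad\bigl(a\in\mathcal B(\mathsf k_j),\ y\in\mathcal B(\mathsf m_j)\bigr).
$$

If $y\in\mathcal N(\mathcal T^{\mathsf m_j})$, this formula shows that $1_{\mathsf k_j}\otimes y\in\mathcal N$, so $y$ is a scalar by (3). Thus $\mathcal N(\mathcal T^{\mathsf m_j})=\mathbb C1$. With a single block, this recovers [1, Theorem 11].

**Freedom in the decomposition.** Suppose that $\widetilde K_j$ and $\widetilde M_0^{(j)}$ also satisfy (a). Then

$$
(\widetilde K_j-K_j)\otimes1=1\otimes(M_0^{(j)}-\widetilde M_0^{(j)}),
$$

so both sides equal a real scalar $c_j$. This change composes $\mathcal T_t^{\rm df}$ with conjugation by $u_t=\bigoplus_je^{\mathrm itc_j}1$, and $\mathcal T_t^{\rm da}$ with the inverse conjugation. Since $u_t$ commutes with $K$, $M_0$, $L_\ell$ and $L_\ell^*$, the factorisation and (c) hold for every choice.

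If $(c_j)$ is unbounded, however, then so is $\bigoplus_j\widetilde K_j\otimes1$. A block-by-block construction therefore needs an extra normalisation to produce bounded generators. Formula (5) supplies one automatically.

## Appendix. Atomic algebras have the form (3)

The identification (3) is part of the data of the theorem in [1]. For completeness, here is the standard argument that it exists whenever $\mathcal N$ is a von Neumann algebra in which every nonzero projection dominates a minimal one.

A maximal orthogonal family $(q_\alpha)$ of minimal projections has sum $1$, and $q_\alpha\mathcal Nq_\alpha=\mathbb Cq_\alpha$. Hence any $w\in q_\alpha\mathcal Nq_\beta$ of norm one satisfies $w^*w=q_\beta$ and $ww^*=q_\alpha$. It follows that $q_\alpha\mathcal Nq_\beta\ne0$ defines an equivalence relation on the indices. Let $(A_j)_{j\in J}$ be its classes.

Fix $\alpha_j\in A_j$, and for each $\alpha\in A_j$ choose $w_\alpha\in q_\alpha\mathcal Nq_{\alpha_j}$ of norm one. Put $\mathsf k_j=\ell^2(A_j)$, with standard basis $(e_\alpha)$, and $\mathsf m_j=q_{\alpha_j}\mathsf h$. Then $e_\alpha\otimes\eta\mapsto w_\alpha\eta$ defines a unitary from $\bigoplus_j\mathsf k_j\otimes\mathsf m_j$ onto $\mathsf h$. For $\alpha,\beta\in A_j$, it identifies $|e_\alpha\rangle\langle e_\beta|\otimes1$ with $w_\alpha w_\beta^*$.

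Let $x\in\mathcal N$. If $\alpha$ and $\beta$ are inequivalent, then $q_\alpha xq_\beta=0$. Otherwise

$$
q_\alpha xq_\beta=w_\alpha(w_\alpha^*xw_\beta)w_\beta^*\in\mathbb C\,w_\alpha w_\beta^*.
$$

Moreover, $x$ is the strong limit of its compressions by finite sums of the $q_\alpha$. So $\mathcal N$ is the strongly closed span of the $w_\alpha w_\beta^*$ with $\alpha,\beta$ equivalent, which is (3). ∎
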